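\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\PSD}{\mathrm{PSD}}
\newcommand{\SONC}{\mathrm{SONC}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Circuit Polynomials and Exponential Lower Bounds\\ for Semidefinite Lifts}
\author{Claude}
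\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sums of nonnegative circuit polynomials (SONC) with a given support form a cone that has a small description by relative entropy inequalities. It also has second order cone descriptions, but these enumerate exponentially many circuits. We prove that no semidefinite description can avoid this growth. First, we construct supports with at most $m$ terms whose SONC cone is described by $m$ exponential cones, while every semidefinite lift, and even every hyperbolic lift, has $2^{\Omega(m)}$ variables. The bound persists for approximations within any finite factor. Relative entropy programming is therefore exponentially more concise than semidefinite programming on some sets that both can express. Secondly, we show that the semidefinite extension complexity of the SONC cone in $n$ variables and degree $2d$ is $(n+d)^{\Theta(\min\{n,d\})}$, which answers a question of Averkov up to the constant in the exponent. In contrast with sums of squares, this is not polynomial in the number of coefficients.
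\end{abstract}

\section{Introduction}
For a finite set $A\subseteq\N^n$, let $\PSD(A)$ be the cone of real polynomials that are supported on $A$ and nonnegative on $\R^n$. Polynomial optimization relies on tractable subcones of $\PSD(A)$. The standard choice is given by sums of squares (SOS). It leads to semidefinite programs whose size grows rapidly with the degree, even when the polynomial has few terms.

An alternative for sparse polynomials, going back to Reznick's agiforms \cite{Rez}, is the cone $\SONC(A)$ of \emph{sums of nonnegative circuit polynomials} of Iliman and de Wolff \cite{IdW}. A closely related cone was introduced by Chandrasekaran and Shah \cite{CS} under the name SAGE. Wang \cite{Wang} and Murray, Chandrasekaran and Wierman \cite{MCW} proved that a nonnegative polynomial with one negative term is a SONC polynomial, and that SONC decompositions need no exponents outside the given support. Consequently $\SONC(A)$ is described by a relative entropy program with $O(|A|^2)$ exponential cones, whatever the degree.

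This description uses logarithms, although $\SONC(A)$ is semialgebraic. Averkov \cite{Ave} showed that they can be eliminated: the SONC cone is a projection of a set defined by second order cone constraints. Further constructions are due to Wang and Magron \cite{WM} and to Naumann and Theobald \cite{NT}. Thus SONC optimization is, in principle, a special case of semidefinite programming. These constructions, however, treat the circuits in $A$ one at a time. For $m$ terms in $n$ variables, the obvious bound on the number of circuits is
\[
B(m,n):=\sum_{j\le n+2}\binom mj,
\]
which equals $2^m$ when $n\ge m$. Two questions arise.
\begin{enumerate}
\item Does $\SONC(A)$ have a second order cone or semidefinite description of size polynomial in the number of terms?
\item What is the size of the smallest such description of the cone $\SONC_{n,2d}$ of all SONC polynomials in $n$ variables of degree at most $2d$?
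\end{enumerate}
The first combines two problems from \cite[Section 6]{Wang}: using fewer circuits at no loss of accuracy, and computing SONC decompositions by second order cone programming. The second was posed in \cite[Section 2.2]{Ave}.

Our first result answers the first question in the negative. It covers lifts by hyperbolicity cones, which include all semidefinite lifts. The \emph{dimension} of a lift is its number of scalar variables; the number and the degrees of its constraints are not restricted.

\begin{theorem}\label{thm:sparse}
There is a constant $c>0$ such that, for all sufficiently large $m$ and $n$, some set $A\subseteq(2\N)^n$ with $|A|\le m$ and degree $O(m)$ has the following properties.
\begin{enumerate}
\item[(i)] $\PSD(A)=\SONC(A)$, and this cone is a projection of a set defined by linear constraints and fewer than $m$ exponential cones.
\item[(ii)] Every hyperbolic lift of $\SONC(A)$, or of its dual cone, has dimension at least $B(m,n)^c$.
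\end{enumerate}
In particular, for $n=m$ every semidefinite lift of $\SONC(A)$ has size $2^{\Omega(m)}$.
\end{theorem}

Listing all circuits gives a second order cone lift of size $(B(m,n)\log d)^{O(1)}$ in degree $d$ (Proposition \ref{prop:enum}). So in the worst case this naive method is optimal up to a polynomial. The lower bound is not confined to specially built supports: the cone behind the scaling of $n\times n$ matrices has $n^2+1$ terms and needs at least $\binom{n}{\lceil n/3\rceil}$ variables (Example \ref{ex:scaling}).

Our second result answers the second question up to the constant in the exponent.

\begin{theorem}\label{thm:dense}
For all $n,d\ge1$, the least size of a second order cone lift of $\SONC_{n,2d}$, the least size of a semidefinite lift, and the least dimension of a hyperbolic lift are all $(n+d)^{\Theta(\min\{n,d\})}$.
\end{theorem}

For $n=d$ there are $P=\binom{3n}{n}$ coefficients, and the size is $P^{\Theta(\log\log P)}$. The SOS cone, by comparison, has a semidefinite lift of size less than $P$.

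Both theorems come from a combinatorial description of the size of lifts. Roughly speaking, let $\mu_1(A)$ be the least cardinality of a set of rational exponents that contains a mediated set, in Reznick's sense, for every circuit in $A$. The description is robust in two ways. We may allow \emph{lifts of order $k$}, which use arbitrary semialgebraic convex cones in $\R^{k+1}$ besides hyperbolicity cones; a variant $\mu_k(A)$ then replaces $\mu_1(A)$. We may also ask only for the subcone $\SONC_\varepsilon(A)$, in which the inner coefficient of each circuit polynomial is shrunk by a factor $\varepsilon$. Section \ref{sec:prelim} has the definitions.

\begin{theorem}\label{thm:main}
Let $A\subseteq\N^n$ be a finite set such that the vertices of $\conv(A)$ lie in $(2\N)^n$.
\begin{enumerate}
\item[(i)] Let $C$ be a convex cone with $\SONC_\varepsilon(A)\subseteq C\subseteq\PSD(A)$ for some $0<\varepsilon\le1$. Then every lift of order $k$ of $C$, or of $C^*$, has dimension at least $\mu_k(A)$.
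\item[(ii)] $\SONC(A)$ and its dual have second order cone lifts of dimension and size at most $3\mu_1(A)^2$.
\end{enumerate}
\end{theorem}

Part (i) applies to every semidefinite certificate whose format depends only on the support. Examples are SOS certificates with an arbitrary basis, with a fixed multiplier, or after a substitution $x_i\mapsto x_i^j$. On the supports of Theorem \ref{thm:sparse} with $n=m$, such a certificate needs exponential size to come within any finite factor of SONC.

Let us mention the closest earlier work. For a single circuit, the correspondence between mediated sets and representations by inequalities $x_ix_j\ge x_l^2$ is studied in \cite{WangGM,BM}. Bodirsky, Kummer and Thom \cite{BKT} rescale the variables by infinitesimals to characterize when $\PSD(A)$ has a semidefinite lift at all. Section \ref{sec:equi} is a quantitative counterpart of their idea. The contrast between convexity and midpoint convexity, which underlies our bounds, appears in the tropicalization of moment and pseudo-moment cones \cite{BRSVY}. The final count over balanced partitions is modeled on lower bounds for monotone arithmetic circuits \cite{JS}. The semidefinite lower bounds of \cite{LRS,KL} concern NP-hard problems and use different methods. We know of no earlier superpolynomial lower bound for a cone that has a semidefinite lift as well as a small relative entropy description.

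Section \ref{sec:prelim} fixes the terminology. In Section \ref{sec:equi} we make a lift compatible with rescaling of the variables. Section \ref{sec:med} extracts mediated sets from such a lift and proves Theorem \ref{thm:main}. In Section \ref{sec:large} we estimate $\mu_k(A)$ and deduce Theorems \ref{thm:sparse} and \ref{thm:dense}. Section \ref{sec:concl} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and circuit polynomials}
We write $\R_+$ for the positive reals, $\one$ for the all-ones vector, $\be_i$ for the unit vectors, and $C^*$ for the dual cone of $C$. Points of $(2\N)^n$ are called \emph{even}. Throughout, $A\subseteq\N^n$ is a finite set and the vertices of $\conv(A)$ are even. The \emph{degree} of $A$ is the largest coordinate sum of its points. Polynomials supported on $A$ are identified with vectors in $\R^A$.

For a finite set $M\subseteq\Q^n$, the group $G:=\R_+^n$ acts on $\R^M$ by
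\[
(t\cdot y)_\gamma:=t^\gamma y_\gamma .
\]
On polynomials this is the rescaling $f(x)\mapsto f(t_1x_1,\dots,t_nx_n)$. The words \emph{invariant} and \emph{equivariant} always refer to $G$.

A \emph{circuit} of $A$ is a pair $(T,\beta)$, where $T\subseteq A$ is an affinely independent set of at least two even points and $\beta\in A$ lies in the relative interior of $\conv(T)$. Let $(\lambda_\alpha)_{\alpha\in T}$ be the barycentric coordinates of $\beta$. A \emph{circuit polynomial} and its \emph{circuit number} are
\[
f=\sum_{\alpha\in T}c_\alpha x^\alpha-c\,x^\beta\quad(c_\alpha>0),\qquad \Theta_f:=\prod_{\alpha\in T}(c_\alpha/\lambda_\alpha)^{\lambda_\alpha}.
\]
By \cite[Theorem 3.8]{IdW}, $f$ is nonnegative exactly when $|c|\le\Theta_f$, or $\beta$ is even and $c\le0$. For $0<\varepsilon\le1$, let $\SONC_\varepsilon(A)$ be the convex cone generated by the monomials $x^\alpha$ with $\alpha\in A$ even and by the circuit polynomials on circuits of $A$ with $|c|\le\varepsilon\Theta_f$. This cone is invariant. We put $\SONC(A):=\SONC_1(A)$; by \cite{Wang,MCW} it contains every SONC polynomial supported on $A$. It is closed, and its dual is given by (see \cite{KNT})
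\begin{equation}\label{eq:dual}
\SONC(A)^*=\Big\{y\in\R^A \Bigm| y_\alpha\ge0\text{ for even }\alpha,\ \ |y_\beta|\le\prod_{\alpha\in T}y_\alpha^{\lambda_\alpha}\text{ for all circuits }(T,\beta)\Big\}.
\end{equation}

\subsection{Hyperbolicity cones and lifts}
A real homogeneous polynomial $p$ on a finite-dimensional space $V$ is \emph{hyperbolic} with respect to $E\in V$ if $p(E)\ne0$ and $\zeta\mapsto p(\zeta E-X)$ has only real roots for every $X\in V$. Its \emph{hyperbolicity cone} consists of those $X$ for which all roots are nonnegative. By G\aa rding \cite{Gar}, this is a closed convex cone, and its interior is the connected component of $\{p\ne0\}$ that contains $E$. Moreover, $p$ is hyperbolic with respect to every interior point, with the same cone. The determinant gives the cone of positive semidefinite matrices.

\begin{definition}
Let $k\ge1$. A \emph{lift of order $k$} of a cone $C$ is a representation
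\[
C=\pi(K),\qquad K=\{X\in V\mid L_i(X)\in K_i\text{ for all }i\},
\]
with a linear map $\pi$ and finitely many linear maps $L_i$, in which each $K_i$ is a hyperbolicity cone or a closed convex semialgebraic cone in $\R^{k+1}$. Its \emph{dimension} is $\dim V$.
\end{definition}

The lift is \emph{hyperbolic} if all $K_i$ are hyperbolicity cones; such a lift has order $1$. It is \emph{semidefinite} if all $K_i$ are cones of positive semidefinite matrices, and then its \emph{size} is the sum of the matrix sizes. It is a \emph{second order cone lift} if these sizes are at most $2$.

If $C$ contains no line, the common kernel of the $L_i$ can be factored out. A semidefinite lift of size $N$ then yields one of dimension at most $N^2$. Lifts defined with affine maps, as in \cite{Ave}, are covered as well: for a closed cone they can be homogenized with one more nonnegative variable.

\subsection{Mediated sets}
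\begin{definition}
Let $M\subseteq\Q^n$ be finite. A point $\gamma\in M$ is \emph{$k$-inner} in $M$ if it is the midpoint of two distinct points of $M$, or lies in the convex hull of at most $k$ points of $M\setminus\{\gamma\}$. The set $M$ is \emph{$k$-mediated over $T$} if every point of $M\setminus T$ is $k$-inner in $M$.

We denote by $\mu_k(A)$ the least cardinality of a set $M$ with $A\subseteq M\subseteq\Q^n$ such that, for every circuit $(T,\beta)$ of $A$, some subset of $M$ contains $\beta$ and is $k$-mediated over $T$.
\end{definition}

For $k=1$ only midpoints occur, and we recover the rational version \cite{WM} of Reznick's mediated sets \cite{Rez}. Clearly $\mu_1(A)\ge\mu_2(A)\ge\cdots$, and these numbers are finite by Proposition \ref{prop:enum}. A $k$-inner point is not a vertex of $\conv(M)$, so a set that is $k$-mediated over $T$ lies in $\conv(T)$. We will use the following maximum principle twice.

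\begin{lemma}\label{lem:max}
Let $F$ be a real function on a nonempty finite set $M\subseteq\Q^n$. Suppose that each $\gamma\in M\setminus T$ is a convex combination $\sum_i\omega_i\gamma_i$ of other points of $M$ with $F(\gamma)\le\sum_i\omega_iF(\gamma_i)$. Then $F$ attains its maximum at a point of $T$.
\end{lemma}
\begin{proof}
A maximizer outside $T$ is a convex combination of other maximizers. Hence every vertex of the convex hull of the maximizers lies in $T$.
\end{proof}

\section{Reduction to equivariant lifts}\label{sec:equi}
The SONC cone is invariant, but a lift of it need not have any symmetry. In this section we show that a lift can be degenerated into an equivariant one without increasing its dimension.

Fix $w\in\R^n$ with coordinates that are linearly independent over $\Q$, so that $\gamma\mapsto\ip w\gamma$ is injective on $\Q^n$. For $s>0$ put $s^w:=(s^{w_1},\dots,s^{w_n})\in G$. All limits in $s$ are taken as $s\to\infty$.

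\begin{lemma}\label{lem:asym}
Let $u\colon G\to\R$ be semialgebraic. Then one of the following holds.
\begin{enumerate}
\item[(i)] For each $x\in G$, we have $u(s^wx)=0$ for all large $s$.
\item[(ii)] There are $c\ne0$ and $\gamma\in\Q^n$ such that $u(s^wx)/(s^wx)^\gamma\to c$ for each $x\in G$.
\end{enumerate}
In particular, if $u$ is bounded, then $\lim u(s^wx)$ exists and does not depend on $x$.
\end{lemma}
\begin{proof}
Along $s^wx$, a nonzero polynomial is asymptotic to the unique term whose exponent $\alpha$ maximizes $\ip w\alpha$. Its eventual sign is therefore independent of $x$. This proves:
\begin{itemize}
\item[($*$)] A semialgebraic set that contains $s^w$ for arbitrarily large $s$ contains, for each $x\in G$, the point $s^wx$ for all large $s$.
\end{itemize}
If $u(s^w)=0$ for arbitrarily large $s$, then ($*$) gives (i). Assume otherwise. Being semialgebraic, $u$ satisfies an equation $\sum_jg_ju^j=0$ with polynomials $g_j$ that are not all zero. At $s^w$ with $s$ large, the two largest summands in absolute value have a ratio bounded above and away from zero. Choose a sequence $s\to\infty$ along which their indices and the sign of $u$ are constant and this ratio converges. Each nonzero $g_j(s^w)$ is asymptotic to a single term, so along this sequence $u(s^w)/(s^w)^\gamma\to c$ for some $\gamma\in\Q^n$ and $c\ne0$. Now apply ($*$) to the sets $\{t\in G: |u(t)t^{-\gamma}-c|<\delta\}$ for $\delta>0$. This gives (ii).

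If $u$ is bounded and (ii) holds, then $\gamma=0$ or $\ip w\gamma<0$. The limit is $c$ or $0$, respectively.
\end{proof}

A sequence of closed convex cones $K_s$ \emph{converges} to $K$ if the distance functions to $K_s$ converge pointwise to the distance function to $K$. We use the following standard facts \cite[Chapter 4]{RW}. Every sequence has a convergent subsequence. If $K_s\to K$, then every point of $K$ is a limit of points $X_s\in K_s$, every cluster point of such points lies in $K$, and every interior point of $K$ is interior to $K_s$ for large $s$.

Call a closed convex cone with nonempty interior \emph{$k$-basic} if it is a hyperbolicity cone or contains a linear subspace of codimension at most $k+1$. The next lemma collects the operations that preserve this class. For hyperbolicity cones, part (b) also follows from the description of their faces in \cite{LRSa}.

\begin{lemma}\label{lem:ops}
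\begin{enumerate}
\item[(a)] Let $K\subseteq V$ be $k$-basic and $g_s\in\mathrm{GL}(V)$. If $g_sK\to K'$ and $K'$ has nonempty interior, then $K'$ is $k$-basic. If moreover $K$ is the hyperbolicity cone of $p$ and scalar multiples of $p\circ g_s^{-1}$ converge to $p'\ne0$, then $K'$ is a hyperbolicity cone of $p'$.
\item[(b)] Let $K\subseteq V$ be $k$-basic and $L\colon W\to V$ linear. If $L^{-1}(K)$ has nonempty interior, then it is $k$-basic.
\item[(c)] Let $K=\bigcap_iK_i$ be a finite intersection of $k$-basic cones with nonempty interior, and let $0\ne E\in K$. The closures of the images of the $K_i$ in $V/\R E$ are $k$-basic, and their intersection is the closure of the image of $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
For cones containing a subspace of codimension at most $k+1$, part (a) follows from the compactness of the Grassmannian, and part (b) is clear. So in (a) and (b) let $K$ be the hyperbolicity cone of $p$.

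(a) After passing to a subsequence, multiples $p_s$ of $p\circ g_s^{-1}$ converge to some $p'\ne0$. Choose an interior point $E$ of $K'$ with $p'(E)\ne0$. For large $s$, the polynomial $p_s$ is hyperbolic with respect to $E$, with cone $g_sK$. If $X_s\to X$, the roots of $p_s(\zeta E-X_s)$ converge to those of $p'(\zeta E-X)$. Hence $p'$ is hyperbolic with respect to $E$, and its cone contains $K'$. Conversely, if all roots of $p'(\zeta E-X)$ are positive, then $X\in g_sK$ for large $s$, and so $X\in K'$. Such points are dense in the cone of $p'$.

(b) Let $E$ be interior to $K$. On $W\times\R$, the polynomial $\tau\,p(LY+\tau E)$ is hyperbolic with respect to $(0,1)$, with cone $\{(Y,\tau)\mid\tau\ge0,\ LY+\tau E\in K\}$. Under the maps $(Y,\tau)\mapsto(Y,s\tau)$, this cone decreases to $L^{-1}(K)\times[0,\infty)$. Suitable multiples of the transformed polynomials converge to the part $\tau^jp'(Y)$ of lowest degree in $\tau$. By (a), $L^{-1}(K)$ is a hyperbolicity cone of $p'$.

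(c) Write $V=W\oplus\R E$, and let $K_i'\subseteq W$ be the closure of the projection of $K_i$. Put $g_s(Y+\tau E):=Y+(\tau/s)E$, and let $K_i''$ be the limit of a convergent subsequence of $g_sK_i$. Since $E\in K_i$, we have
\[
K_i'+[0,\infty)E\subseteq K_i''\subseteq K_i'+\R E .
\]
So $K_i''$ is $k$-basic by (a), and $K_i'=K_i''\cap W$ is $k$-basic by (b). If $Y$ lies in the projection of every $K_i$, then $Y+\tau E\in K$ for large $\tau$. Thus the projection of $K$ is the intersection of the projections. These are convex sets with a common interior point, so taking closures commutes with intersecting them.
\end{proof}

A \emph{diagonal action} of $G$ on $V$ is given by a decomposition $V=\bigoplus_{\gamma\in\Q^n}V_\gamma$, where $t$ acts on $V_\gamma$ as multiplication by $t^\gamma$. The points $\gamma$ with $V_\gamma\ne0$ are its \emph{weights}. Every invariant subspace is the sum of its intersections with the $V_\gamma$.

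\begin{theorem}\label{thm:equi}
Let $C_1\subseteq C_2\subseteq\R^A$ be invariant sets, with $C_2$ closed. Suppose that some cone between $C_1$ and $C_2$ has a lift of order $k$ and dimension $N$. Then there are a space $V$ of dimension at most $N$ with a diagonal action, a finite intersection $K\subseteq V$ of invariant $k$-basic cones, and an equivariant linear map $\pi\colon V\to\R^A$ such that
\[
K\cap\ker\pi=\{0\}\qquad\text{and}\qquad C_1\subseteq\pi(K)\subseteq C_2 .
\]
\end{theorem}
\begin{proof}
Start with the given lift $(V,K,\pi)$ and replace $V$ by the span of $K$. By Lemma \ref{lem:ops}(b), we can write $K=\bigcap_iK_i$ with semialgebraic $k$-basic cones $K_i\subseteq V$. If $0\ne E\in K\cap\ker\pi$, pass to $V/\R E$ as in Lemma \ref{lem:ops}(c). The cones remain semialgebraic, and the new image lies between $\pi(K)$ and its closure. Repeating this, we may assume that $K\cap\ker\pi=\{0\}$.

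\emph{Step 1: the action.} For $t\in G$ and a nonzero linear form $\ell$ on $V$, put
\[
h_\ell(t):=\max\{|\ell(X)| : X\in K,\ \|t\cdot\pi(X)\|\le1\}.
\]
The maximum is taken over a compact set with nonempty interior, so $h_\ell$ is a positive semialgebraic function. By Lemma \ref{lem:asym} there is $\gamma(\ell)\in\Q^n$ such that, with $\nu(\ell):=\ip w{\gamma(\ell)}$, the product $s^{\nu(\ell)}h_\ell(s^w)$ has a finite positive limit. Put $\nu(0):=\infty$. Since $h_{\ell+\ell'}\le h_\ell+h_{\ell'}$, the sets $\{\ell\mid\nu(\ell)\ge a\}$, $a\in\R$, form a chain of subspaces. Choose a basis $(\ell_j)_j$ of the dual space that contains a basis of each of them. Then
\begin{equation}\label{eq:adapted}
\nu\Big(\sum_jb_j\ell_j\Big)=\min\{\nu(\ell_j)\mid b_j\ne0\}.
\end{equation}
Use the $\ell_j$ as coordinates on $V$, put $\gamma_j:=\gamma(\ell_j)$, and let $\rho(t)$ multiply the $j$-th coordinate by $t^{\gamma_j}$. This is a diagonal action.

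\emph{Step 2: the degeneration.} Define
\[
K^s:=\rho(s^w)K,\qquad \pi_s(X):=s^w\cdot\pi\big(\rho(s^w)^{-1}X\big),\qquad U_s:=\{X\in K^s:\|\pi_s(X)\|\le1\}.
\]
Invariance of $C_1$ and $C_2$ gives $C_1\subseteq\pi_s(K^s)\subseteq C_2$. Let $\ell$ be a nonzero combination of coordinates that all have the same weight $\gamma$. By \eqref{eq:adapted},
\begin{equation}\label{eq:poslim}
\max_{U_s}|\ell|=s^{\ip w\gamma}h_\ell(s^w)\quad\text{has a finite positive limit.}
\end{equation}
In particular the sets $U_s$ are uniformly bounded for large $s$. So there is a constant $R$ such that, for large $s$,
\begin{equation}\label{eq:bound}
\|X\|\le R\,\|\pi_s(X)\|\qquad\text{for all }X\in K^s .
\end{equation}

Write the $\alpha$-th coordinate of $\pi$ as $\pi^\alpha=\sum_j\pi_{\alpha j}\ell_j$. By definition $h_{\pi^\alpha}(t)\le t^{-\alpha}$, so $\nu(\pi^\alpha)\ge\ip w\alpha$. By \eqref{eq:adapted}, we get $\ip w{\gamma_j}\ge\ip w\alpha$ whenever $\pi_{\alpha j}\ne0$. The entries of $\pi_s$ are $\pi_{\alpha j}s^{\ip w{\alpha-\gamma_j}}$. Hence $\pi_s$ converges to the map $\pi_\infty$ that retains only the entries with $\gamma_j=\alpha$. This map is equivariant.

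For fixed $X$, the distance from $X$ to $\rho(t)K$ is a bounded semialgebraic function of $t$. By Lemma \ref{lem:asym}, the cones $\rho(s^wx)K$ converge to a cone $K^\infty$ that does not depend on $x\in G$. They also converge to $\rho(x)K^\infty$, so $K^\infty$ is invariant. In the same way, $\rho(s^w)K_i$ converges to an invariant cone $K_i^\infty\supseteq K^\infty$.

\emph{Step 3: the limit is a lift.} The span of $K^\infty$ is invariant. If it were a proper subspace, some nonzero combination $\ell$ of coordinates of one weight would vanish on it. But by \eqref{eq:poslim}, maximizers of $|\ell|$ on $U_s$ cluster at a point of $K^\infty$ where $\ell\ne0$. So $K^\infty$ has nonempty interior, and the $K_i^\infty$ are $k$-basic by Lemma \ref{lem:ops}(a). An interior point of $\bigcap_iK_i^\infty$ lies in $K^s$ for large $s$. Therefore $K^\infty=\bigcap_iK_i^\infty$.

Letting $s\to\infty$ in \eqref{eq:bound} gives $K^\infty\cap\ker\pi_\infty=\{0\}$. Since $C_2$ is closed, $\pi_\infty(K^\infty)\subseteq C_2$. Finally, each $f\in C_1$ equals $\pi_s(X_s)$ for some $X_s\in K^s$. These points are bounded by \eqref{eq:bound}, and any cluster point $X\in K^\infty$ satisfies $\pi_\infty(X)=f$. Thus $(V,K^\infty,\pi_\infty)$ has all the required properties.
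\end{proof}

\section{Lifts and mediated sets}\label{sec:med}
We now show that the weights of an equivariant lift contain a mediated set for every circuit. Call a cone in $\R^M$ \emph{$k$-toric} if it contains $\one$ and is a finite intersection of invariant $k$-basic cones. Such a cone has nonempty interior, because the orbit of $\one$ spans $\R^M$. The following lemma explains why hyperbolic constraints of any degree produce nothing but midpoints.

\begin{lemma}\label{lem:key}
Let $K\subseteq\R^M$ be $k$-toric. If $\gamma\in M$ is not $k$-inner in $M$, then $\be_\gamma\in K$.
\end{lemma}
\begin{proof}
We may assume that $K$ is a single invariant $k$-basic cone. For $\psi\in\R^M$, let $e^\psi$ denote the entrywise exponential. If $h$ is the restriction to $M$ of an affine function, then $e^h$ is a positive multiple of some $t\cdot\one$, and so $e^h\in K$.

Suppose first that $K\cap(-K)$ has codimension at most $k+1$. This subspace is invariant, so it is spanned by the $\be_\delta$ with $\delta$ outside some set $J\subseteq M$, $|J|\le k+1$. If $\gamma\notin J$ we are done. If $\gamma\in J$, then $\gamma\notin\conv(J\setminus\{\gamma\})$, and some affine function $h$ vanishes at $\gamma$ and is negative on $J\setminus\{\gamma\}$. The vectors $\sum_{\delta\in J}e^{sh(\delta)}\be_\delta$ lie in $K$ and converge to $\be_\gamma$.

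Now let $K$ be the hyperbolicity cone of $p=\sum_{a\in\N^M}p_ay^a$. Apply Lemma \ref{lem:ops}(a) to the maps $y\mapsto s^w\cdot y$, which preserve $K$. This lets us assume that $\sum_\delta a_\delta\,\delta$ is the same for all $a\in\supp(p)$.

Take a generic $\varphi\in\R^M$ close to $(\|\delta\|^2)_{\delta\in M}$. Then $\ip a\varphi$ has a unique maximizer $v$ on $\supp(p)$. Also, for each $\delta\in M$ there is an affine function $h_\delta$ that equals $\varphi$ at $\delta$ and is smaller than $\varphi$ elsewhere on $M$. Consider the region where the term $p_vy^v$ dominates:
\[
\Omega:=\Big\{\psi\in\R^M\Bigm|\sum_{a\ne v}|p_a|\,e^{\ip{a-v}\psi}<|p_v|\Big\}.
\]

\textbf{Claim}: For every $\psi\in\Omega$, the point $e^\psi$ is interior to $K$.

\emph{Proof of the claim.} The set $\Omega$ is convex, it contains $s\varphi$ for large $s$, and $p(e^\psi)\ne0$ for $\psi\in\Omega$. By connectedness, it suffices to treat $\psi=s\varphi$ for one large $s$. The vectors $e^{s(h_\delta-\varphi)}$ converge to $\be_\delta$. So for large $s$ they form a basis in which $\one$ has positive coordinates. Equivalently, $e^{s\varphi}$ has positive coordinates in the basis formed by the points $e^{sh_\delta}\in K$. The claim follows.

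Fix $\psi\in\Omega$ and put $z:=e^\psi$. If $a_\gamma\le v_\gamma$ for all $a\in\supp(p)$, then $\psi+s\be_\gamma\in\Omega$ for all $s\ge0$. Dividing $e^{\psi+s\be_\gamma}\in K$ by $e^s$ and letting $s\to\infty$ gives $\be_\gamma\in K$.

Otherwise the Newton polytope of $p$ has an edge from $v$ to $v+lu$, where $u\in\Z^M$ is primitive, $l\ge1$ and $u_\gamma>0$. We show that $\gamma$ is then a midpoint, contrary to the hypothesis. Write $u=u^+-u^-$ with nonnegative vectors of disjoint supports. By our assumption on $p$ and its homogeneity,
\begin{equation}\label{eq:u}
\sum_\delta u_\delta\,\delta=0,\qquad \sum_\delta u^+_\delta=\sum_\delta u^-_\delta=:r .
\end{equation}
Let $\eta\in\R^M$ be a linear form that is maximal on the Newton polytope exactly along this edge. Then $\psi+s\eta\in\Omega$ for $s\ge0$. By the claim, the polynomials $e^{-s\ip v\eta}p(e^{s\eta}y)$ are hyperbolic with respect to $z$. They converge to the sum of the terms of $p$ on the edge. This sum does not vanish at $z$, so it is hyperbolic with respect to $z$, and so is its factor
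\[
g(y):=\sum_{j=0}^lp_{v+ju}\,\big(y^{u^-}\big)^{l-j}\big(y^{u^+}\big)^j .
\]
At $y=z$, the term $j=0$ is larger in absolute value than the sum of the absolute values of the others. This remains true while the coordinates in $\supp(u^+)$ decrease to zero. Hence $g$ is hyperbolic with respect to the point $z'$ obtained in this way.

Let $\xi$ be a complex root of $\sum_jp_{v+ju}\,\xi^{l-j}$. It is nonzero because $p_{v+lu}\ne0$. For any real vector $Y$ supported on $\supp(u^+)$, every solution of
\[
\zeta^r=\xi\,Y^{u^+}/z^{u^-}
\]
is a root of $g(\zeta z'+Y)$, and is therefore real. This forces $r\le2$. The case $r=1$ contradicts \eqref{eq:u}, since the points of $M$ are distinct. So $r=2$, and the monomial $Y^{u^+}$ cannot change sign. Thus $u^+=2\be_\gamma$ and $u^-=\be_\delta+\be_{\delta'}$ with $\delta,\delta'\ne\gamma$. Now \eqref{eq:u} reads $2\gamma=\delta+\delta'$, which is the desired contradiction.
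\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
In both cases below, we apply Theorem \ref{thm:equi} and let $M$ be the set of weights of the resulting lift $(V,K,\pi)$. Since $|M|\le\dim V$, it suffices to show that $M$ qualifies in the definition of $\mu_k(A)$.

For $X=\sum_\gamma X_\gamma\in K$ with $X_\gamma\in V_\gamma$, put
\[
M_X:=\{\gamma\in M\mid X_\gamma\ne0\},\qquad K_X:=\Big\{y\in\R^{M_X}\Bigm|\sum_\gamma y_\gamma X_\gamma\in K\Big\}.
\]
The cone $K_X$ contains the orbit of $\one$, so it is $k$-toric by Lemma \ref{lem:ops}(b). By equivariance, $\pi(X_\gamma)$ is the $\gamma$-component of $\pi(X)$ if $\gamma\in A$, and it is zero otherwise.

\emph{Lifts of $C$.} Take $C_1=\SONC_\varepsilon(A)$ and $C_2=\PSD(A)$. Every point of $A$ is even or is the inner point of a circuit. It therefore occurs in the support of an element of $C_1$, and so $A\subseteq M$.

Given a circuit $(T,\beta)$, choose a circuit polynomial $f\in C_1$ on it whose coefficient at $\beta$ is negative, and choose $X\in K$ with $\pi(X)=f$. Then $\beta\in M_X$. If $\gamma\in M_X$ is not $k$-inner in $M_X$, Lemma \ref{lem:key} gives $X_\gamma\in K$. Since $K\cap\ker\pi=\{0\}$, the polynomial $\pi(X_\gamma)$ is a nonzero term of $f$ that lies in $\PSD(A)$. Hence $\gamma\in T$. This shows that $M_X$ is $k$-mediated over $T$.

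\emph{Lifts of $C^*$.} Take for $C_1$ the orbit of $\one$, which consists of point evaluations, and take $C_2=\SONC_\varepsilon(A)^*$. Choose $X\in K$ with $\pi(X)=\one$. Then $A\subseteq M_X$, and the restriction to $A$ of any $y\in K_X$ lies in $C_2$.

Let $(T,\beta)$ and $f$ be as above. Consider the sets $M'$ with $T\cup\{\beta\}\subseteq M'\subseteq M_X$ for which the linear form $y\mapsto\sum_\alpha f_\alpha y_\alpha$ is nonnegative on some $k$-toric cone $K'\subseteq\R^{M'}$. The set $M_X$ is one of them; choose a minimal one. Suppose that $\gamma\in M'\setminus T$ is not $k$-inner in $M'$. Then $\be_\gamma\in K'$ by Lemma \ref{lem:key}. Since $f_\beta<0$, we have $\gamma\ne\beta$, so the linear form does not involve $y_\gamma$. By Lemma \ref{lem:ops}(c), the closure of the projection of $K'$ to $\R^{M'\setminus\{\gamma\}}$ is $k$-toric, and the form is nonnegative on it. This contradicts minimality. So $M'$ is $k$-mediated over $T$.
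\end{proof}

The converse uses the familiar second order cone constraints attached to a mediated set \cite{WM}, with variables shared between the circuits.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $M$ attain $\mu:=\mu_1(A)$. By minimality, $M\subseteq\conv(A)$. We claim that $y\in\SONC(A)^*$ if and only if there is $z\in\R^M$ with
\begin{equation}\label{eq:socp}
\begin{cases}
z_\gamma\ge0&\text{for }\gamma\in M,\\
z_\gamma^2\le z_\delta z_{\delta'}&\text{for distinct }\gamma,\delta,\delta'\in M\text{ with }2\gamma=\delta+\delta',\\
y_\alpha=z_\alpha&\text{for even }\alpha\in A,\\
|y_\beta|\le z_\beta&\text{for all other }\beta\in A .
\end{cases}
\end{equation}

Suppose that \eqref{eq:socp} holds, and let $(T,\beta)$ be a circuit. By adding a small multiple of the solution $(\one,\one)$ and passing to the limit, we may assume $z>0$. Let $h$ be an affine function that agrees with $\log z$ on $T$. Apply Lemma \ref{lem:max} to $\log z-h$ on a subset of $M$ that contains $\beta$ and is $1$-mediated over $T$. This gives $\log z_\beta\le h(\beta)$, and hence the inequality in \eqref{eq:dual}.

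Conversely, let $y\in\SONC(A)^*$, and assume first that $y_\alpha>0$ for all even $\alpha$. For $\gamma\in\conv(A)$, let $\varphi(\gamma)$ be the minimum of $\sum\lambda_\alpha\log y_\alpha$ over all convex combinations $\gamma=\sum\lambda_\alpha\alpha$ of even points of $A$. The function $\varphi$ is convex, and the minimum is attained on an affinely independent set. By \eqref{eq:dual}, $z:=e^\varphi$ solves \eqref{eq:socp}. Its entries are at most $\max_\alpha y_\alpha$, so the general case follows by applying this to $y+\tau\one$ and letting $\tau\downarrow0$.

The system \eqref{eq:socp} consists of at most $\binom\mu2$ matrix inequalities of size $2$ and at most $3\mu$ linear inequalities, in at most $2\mu$ free variables. It is strictly feasible: take $z_\gamma=e^{\|\gamma\|^2}$, and $y_\beta=0$ for $\beta$ not even. By conic duality, $\SONC(A)=\SONC(A)^{**}$ has a second order cone lift whose variables are the multipliers of these inequalities. In both lifts, the dimension and the size are at most $3\binom\mu2+3\mu\le3\mu^2$.
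\end{proof}

\begin{remark}
If $A\subseteq(2\N)^n$, then \eqref{eq:socp} has exactly $\mu_1(A)$ variables. In this case $\mu_1(A)$ \emph{equals} the least dimension of a lift of $\SONC(A)^*$, whether one admits second order cone, semidefinite or hyperbolic constraints.
\end{remark}

\section{SONC cones require large lifts}\label{sec:large}
A single circuit has a small mediated set. To bound $\mu_k(A)$ from below, we show that mediated sets of different circuits cannot share too much. Since $\mu_1\ge\mu_2$, we assume $k\ge2$ in this section.

\subsection{Spread points of mediated sets}
Call a vector $\lambda\in\R^r$ \emph{spread} if every real number differs from at least $r/(k+1)$ of its entries. A point of a simplex is \emph{spread} if its vector of barycentric coordinates is spread.

\begin{lemma}\label{lem:cut}
If $\lambda\in\R^r$ is spread, there is a set $I\subseteq\{1,\dots,r\}$ such that $I$ and its complement both have at least $r/(k+1)$ elements, and $\lambda_i\ne\lambda_j$ whenever $i\in I$ and $j\notin I$.
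\end{lemma}
\begin{proof}
If some level set of $\lambda$ has at least $r/(k+1)$ elements, take it as $I$. Otherwise add level sets one at a time until this size is first reached. Then $|I|<2r/(k+1)\le r-r/(k+1)$.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $(T,\beta)$ be a circuit in which $\beta$ is the barycenter of $T$. Every set $M$ that contains $\beta$ and is $k$-mediated over $T$ contains a spread point of $\conv(T)$.
\end{lemma}
\begin{proof}
Let $r=|T|$, and suppose that no point of $M$ is spread. For each $\gamma\in M$ there is then a number $\theta(\gamma)$ from which fewer than $r/(k+1)$ barycentric coordinates of $\gamma$ differ. It is unique, since $k\ge2$. We have $\theta(\beta)=1/r$ and $\theta=0$ on $T\cap M$.

Each $\gamma\in M\setminus T$ is a convex combination $\sum_i\omega_i\gamma_i$ of at most $k$ other points of $M$. Together, $\gamma$ and the $\gamma_i$ have fewer than $r$ exceptional coordinates. Comparing them in a coordinate that is exceptional for none of them, we find $\theta(\gamma)=\sum_i\omega_i\theta(\gamma_i)$. By Lemma \ref{lem:max}, $\theta\le0$ on $M$. This contradicts $\theta(\beta)=1/r$.
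\end{proof}

\begin{corollary}\label{cor:count}
Let $(T,\beta)$ be a random circuit of $A$ in which $\beta$ is always the barycenter of $T$. Suppose that each fixed $\gamma\in\Q^n$ is a spread point of $\conv(T)$ with probability at most $\delta$. Then $\mu_k(A)\ge1/\delta$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:spread}, a set attaining $\mu_k(A)$ contains a spread point of $\conv(T)$ with probability one. Apply the union bound.
\end{proof}

\begin{example}[Matrix scaling]\label{ex:scaling}
For $n\ge2$, let $A$ be the support of
\[
f=\sum_{i,j=1}^nc_{ij}\,x_i^{2n}y_j^{2n}-c\prod_{i=1}^nx_i^2y_i^2 .
\]
Here $f$ is nonnegative if and only if all $c_{ij}\ge0$ and
\[
c\le\inf\Big\{\sum_{i,j}c_{ij}u_iv_j\Bigm|u,v\in\R_+^n,\ \prod_iu_i=\prod_jv_j=1\Big\}.
\]
This is the geometric program that scales a matrix to have equal row and column sums.

For a permutation $\sigma$, the set $T_\sigma=\{2n(\be_i,\be_{\sigma(i)})\mid 1\le i\le n\}$ forms a circuit with its barycenter $2\cdot\one$. Choose $\sigma$ uniformly at random, and let $k=2$. If a fixed point $2n(\lambda,\lambda')$ is a spread point of $\conv(T_\sigma)$, then $\lambda$ is spread and $\lambda'_{\sigma(i)}=\lambda_i$ for all $i$. Fix a set $I$ for $\lambda$ as in Lemma \ref{lem:cut}. Then $\sigma$ must map $I$ onto $\{j\mid\lambda'_j=\lambda_i\text{ for some }i\in I\}$, which has probability at most $1/\binom n{|I|}$. Hence
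\[
\mu_1(A)\ge\mu_2(A)\ge\binom n{\lceil n/3\rceil}.
\]
For $n=100$, the cone $\PSD(A)$ is described by $10^4$ exponential cones, whereas every semidefinite or hyperbolic lift has more than $10^{26}$ variables.
\end{example}

To obtain tight bounds, we use expanders. There is a constant $D\ge2$ such that for each $N\ge2$ there is a loopless multigraph $H_N$ on $N$ vertices, with degrees at most $D$, in which at least $|I|$ edges leave each set $I$ of at most $N/2$ vertices. Such graphs arise from bounded degree expanders \cite{HLW} by repeating edges. They are connected. By Lemma \ref{lem:cut},
\begin{equation}\label{eq:exp}
\text{if $\lambda\in\R^N$ is spread, then $\lambda_u\ne\lambda_v$ for at least $\tfrac N{k+1}$ edges $uv$ of $H_N$.}
\end{equation}
Orient the edges arbitrarily. Let $\iota_{ve}$ be $1$ if $v$ is the head of $e$, $-1$ if $v$ is its tail, and $0$ otherwise. Put $\partial_e\lambda:=\sum_v\iota_{ve}\lambda_v$.

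\subsection{Polynomials with few terms}
\begin{theorem}\label{thm:sparsek}
There is a constant $c_0>0$ such that, for all sufficiently large $m$ and $n$, some set $A\subseteq(2\N)^n$ with $|A|\le m$ and degree $O(m)$ has the following properties. All its points but one are vertices of $\conv(A)$, and $\mu_k(A)\ge B(m,n)^{c_0/k}$ for every $k\ge2$.
\end{theorem}
\begin{proof}
Let $N,q\ge2$. We use a block of three variables for each edge of $H_N$. Given a vertex $v$ and a labeling $\tau$ of the edges at $v$ by $\{0,\dots,q-1\}$, let $b_{v,\tau}$ be the vector whose block at an edge $e$ at $v$ is $\iota_{ve}(1,\tau_e,\tau_e^2)$ and whose other blocks vanish. Let $A$ consist of the points
\[
\beta:=2q^2\cdot\one\qquad\text{and}\qquad\alpha_{v,\tau}:=\beta+2b_{v,\tau}.
\]
These are at most $q^DN+1$ even points, in at most $3DN/2$ variables, of degree at most $6Dq^2N$.

Each $\alpha_{v,\tau}$ is a vertex of $\conv(A)$. To see this, apply to the block of each edge $e$ at $v$ the linear form that sends $(1,j,j^2)$ to $\iota_{ve}\,(q^2-(j-\tau_e)^2)$, and add the results. The sum is at most $0$ at $b_{u,\tau'}$ for $u\ne v$. At $b_{v,\tau'}$ it equals $\sum_e(q^2-(\tau'_e-\tau_e)^2)$, which is positive and is largest only for $\tau'=\tau$.

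Now label all edges of $H_N$ independently and uniformly at random. Call the labeling $\sigma$, and let $T_\sigma$ consist of the $N$ points $\alpha_{v,\sigma|v}$, where $\sigma|v$ is the restriction to the edges at $v$. The block of $\sum_v\lambda_vb_{v,\sigma|v}$ at $e$ is
\begin{equation}\label{eq:block}
(\partial_e\lambda)\,(1,\sigma_e,\sigma_e^2).
\end{equation}
As $H_N$ is connected, this sum vanishes exactly when $\lambda$ is constant. So $T_\sigma$ is affinely independent with barycenter $\beta$.

Fix a point $\gamma$ that is a spread point of some $\conv(T_\sigma)$. By \eqref{eq:exp} and \eqref{eq:block}, at least $N/(k+1)$ blocks of $\gamma-\beta$ are nonzero. By \eqref{eq:block} again, each nonzero block determines the label of its edge in every labeling $\sigma'$ with $\gamma\in\conv(T_{\sigma'})$. Corollary \ref{cor:count} gives
\[
\mu_k(A)\ge q^{N/(k+1)}.
\]

It remains to choose the parameters. Let $r:=\min\{m,n\}\ge2^{D+2}$, and put
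\[
N:=\lfloor r/2^{D+1}\rfloor,\qquad q:=\lfloor2(m/r)^{1/D}\rfloor .
\]
Then $q^DN\le m/2$ and $3DN/2\le n$, so the bounds on the cardinality, the degree and the number of variables hold. Moreover $q^{D+1}\ge2m/r$ and $N\ge r/2^{D+2}$. With $r':=\min\{m,n+2\}\le2r$, we have $B(m,n)\le(em/r')^{r'}\le(2m/r)^{4r}$. The stated bound follows, with $c_0$ depending only on $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Take $A$ and $\beta$ from Theorem \ref{thm:sparsek}. Part (ii) follows from Theorem \ref{thm:main}(i). In a nonnegative polynomial $\sum_{\alpha\in A}c_\alpha x^\alpha$, the coefficients at vertices are nonnegative, so only $c_\beta$ can be negative. Hence $\PSD(A)=\SONC(A)$ by \cite[Theorem 1.1]{Wang}. By \cite{CS}, a polynomial with $c_\alpha\ge0$ for $\alpha\ne\beta$ is nonnegative if and only if there are $\nu_\alpha\ge0$ with
\[
\sum_{\alpha\ne\beta}\nu_\alpha(\alpha-\beta)=0,\qquad\sum_{\alpha\ne\beta}\nu_\alpha\log\frac{\nu_\alpha}{e\,c_\alpha}\le c_\beta .
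\]
This uses one exponential cone for each $\alpha\ne\beta$.
\end{proof}

\begin{remark}
For $n=m$, Theorems \ref{thm:main} and \ref{thm:sparsek} show that a lift of order $k$ has dimension $2^{\Omega(m/k)}$. Thus no family of semialgebraic cones of bounded dimension can replace the exponential cone at polynomial cost. This includes the three-dimensional power cones with arbitrary rational exponents.
\end{remark}

The matching upper bound comes from the tower construction for geometric means \cite{BTN}, applied to every circuit.

\begin{proposition}\label{prop:enum}
If $A\subseteq\N^n$ has $m$ points and degree at most $d$, where $d\ge3$, then $\mu_1(A)=O(B(m,n)\,m^2\log d)$. Hence $\SONC(A)$ has a second order cone lift of size $(B(m,n)\log d)^{O(1)}$.
\end{proposition}
\begin{proof}
A circuit $(T,\beta)$ is determined by the set $T\cup\{\beta\}$, so there are at most $B(m,n)$ circuits. Fix one. By Cramer's rule, its barycentric coordinates $\lambda_\alpha$ have a common denominator $Q\le(d+1)^m$. Take a complete binary tree of depth $l=\lceil\log_2Q\rceil$. Label its leaves in consecutive runs, using each $\alpha\in T$ exactly $Q\lambda_\alpha$ times and $\beta$ exactly $2^l-Q$ times. Give every node the average of the labels below it, so that the root has value $\beta$. On each level at most $m$ nodes lie above leaves with different labels. So at most $ml$ values lie outside $A$.

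Each value $\gamma\notin T$ is taken at a node that lies above a leaf with a label different from $\gamma$; for $\gamma=\beta$ the root is such a node. At a deepest such node, the two children have distinct values with midpoint $\gamma$. So the set of values is $1$-mediated over $T$. Take the union over all circuits and apply Theorem \ref{thm:main}(ii).
\end{proof}

\subsection{Polynomials of bounded degree}
Let $A_{n,2d}$ be the set of all exponents in $\N^n$ of degree at most $2d$, so that $\SONC_{n,2d}=\SONC(A_{n,2d})$. By Theorem \ref{thm:main}, Theorem \ref{thm:dense} is a consequence of the following estimate.

\begin{theorem}
There are constants $c_1,c_2>0$ such that, for all $n,d\ge1$ and $r=\min\{n,d\}$,
\[
(n+d)^{c_1r}\le\mu_2(A_{n,2d})\le\mu_1(A_{n,2d})\le(n+d)^{c_2r}.
\]
\end{theorem}
\begin{proof}
\emph{Upper bound.} We use a weak form of the dilation theorem of Powers and Reznick \cite{PR}. Put $j:=\min\{n,2d\}\le2r$. Let $M$ consist of the points of $\frac1{2j}\N^n$ with coordinate sum at most $2d$ and at most $j$ nonzero coordinates. Then $A_{n,2d}\subseteq M$, and
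\[
|M|\le\binom nj\binom{4dj+j}{j}\le\big(en(4d+1)\big)^j=(n+d)^{O(r)}.
\]
Let $(T,\beta)$ be a circuit. The points of $T$ vanish in every coordinate in which $\beta$ does. Hence $|T|\le j+1$, and $M':=\conv(T)\cap\frac1{2j}\Z^n$ is a subset of $M$.

Let $\gamma\in M'\setminus T$. If two barycentric coordinates of $\gamma$, say at $\alpha$ and $\alpha'$, are at least $1/(2j)$, then $\gamma$ is the midpoint of the points $\gamma\pm(\alpha-\alpha')/(2j)\in M'$. Otherwise the largest coordinate, say at $\alpha$, is at least $1/2$, and $\gamma$ is the midpoint of $\alpha$ and $2\gamma-\alpha\in M'$. So $M'$ is $1$-mediated over $T$.

\emph{Lower bound.} Let $k=2$ and $\mu:=\mu_2(A_{n,2d})$. Counting the points of $A_{n,2d}$ gives
\begin{equation}\label{eq:triv}
\mu\ge\binom{n+d}{r}\ge\Big(\frac{n+d}r\Big)^r\ge2^r .
\end{equation}
It suffices to prove $\mu\ge r^{cr}$ for a constant $c>0$, since then $\mu^{1+1/c}\ge(n+d)^r$. For bounded $r$ this follows from \eqref{eq:triv}. So assume that $N:=\lfloor r/(2D+1)\rfloor$ is large.

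We use $2N\le n$ variables. Choose independent uniform bits $\eta_{ie}\in\{0,1\}$, for $1\le i\le N$ and each edge $e$ of $H_N$. For a vertex $v$, define $b_v\in\Z^N$ by $(b_v)_i:=\sum_e\eta_{ie}\,\iota_{ve}$, and put
\[
\alpha_v:=(2N\be_v,\ 2D\cdot\one+2b_v),\qquad\beta:=(2\cdot\one,\ 2D\cdot\one).
\]
The entries of $b_v$ lie in $[-D,D]$. So the $\alpha_v$ are even points of degree at most $2(2D+1)N\le2d$. They are affinely independent, and their barycenter is $\beta$ because $\sum_vb_v=0$. They therefore form a random circuit of $A_{n,2d}$.

The point with barycentric coordinates $\lambda$ has first block $2N\lambda$, and the $i$-th entry of its second block is
\begin{equation}\label{eq:LO}
2D+2\sum_e\eta_{ie}\,\partial_e\lambda .
\end{equation}
A fixed point $\gamma$ thus determines $\lambda$. If $\lambda$ is spread, then at least $N/3$ of the numbers $\partial_e\lambda$ are nonzero, by \eqref{eq:exp}. The Littlewood--Offord inequality of Erd\H{o}s \cite{Erd} states that a uniformly random subset sum of $l$ nonzero reals takes any given value with probability at most $2^{-l}\binom l{\lfloor l/2\rfloor}\le l^{-1/2}$. The $N$ entries \eqref{eq:LO} are independent, so they all agree with those of $\gamma$ with probability at most $(N/3)^{-N/2}$. By Corollary \ref{cor:count}, $\mu\ge(N/3)^{N/2}\ge r^{cr}$.
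\end{proof}

\begin{remark}
By Theorem \ref{thm:main}(i), the lower bound holds for every convex cone between $\SONC_{n,2d}$ and $\PSD(A_{n,2d})$. An example is the sum of the SOS and SONC cones, considered in \cite{Ave}.
\end{remark}

\section{Conclusions and discussions}\label{sec:concl}
We have shown that the smallest second order cone, semidefinite and hyperbolic lifts of a SONC cone are polynomially equivalent to one combinatorial quantity, $\mu_1(A)$. In the worst case this quantity is exponential in the number of terms, and for dense polynomials it is superpolynomial in the number of coefficients. The compactness of the relative entropy formulation therefore cannot be reproduced by any of these methods. We close with the limits of the results and some questions.
\begin{itemize}
\item A lift depends only on the support. Our bounds do not apply to algorithms that select circuits after reading the coefficients, such as the column generation method of Papp \cite{Papp}.
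\item The proof uses coefficients of arbitrarily different magnitudes. It does not exclude small approximate formulations on a bounded range, where the logarithm has efficient semidefinite approximations \cite{FSP}. Is there an exponential lower bound for \emph{exact} lifts of the part of a SONC cone in which the coefficients at the vertices lie in $[1,2]$?
\item Our circuits span simplices of less than full dimension. The order of $\mu_1(A)$ for supports in general position remains open, as do the optimal constants in the exponents of Theorems \ref{thm:sparse} and \ref{thm:dense}.
\item For which structured families of supports is $\mu_1(A)$ polynomial in $|A|$ and the logarithm of the degree? By Theorem \ref{thm:main}, these are exactly the families with compact second order cone formulations.
\end{itemize}

\end{document}
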